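\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tan}{\operatorname{T}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}
\title[Jump-Diffusions without the Norris Lemma]{Smooth and absolutely continuous laws of Jump-Diffusions without the Norris Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forster, L\"utkebohmert and Teichmann proved that a jump-diffusion on $\R^M$ with invertible linkage operators, whose diffusion part satisfies a uniform H\"ormander condition, has a smooth density and a Malliavin covariance matrix with inverse moments of all orders. We give a short proof of this theorem. The Norris Lemma is replaced by a purely qualitative fact: iterated It\^o integrals are almost surely linearly independent functions of time. This bounds the covariance matrix from below on a short interval with probability one half, and the Markov property does the rest. The same fact gives absolute continuity of projections in Hilbert spaces whenever the projected first variation has full rank.
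\end{abstract}
\maketitle

\section{Introduction}

When does the solution of
\begin{equation}\label{sde}
dX_t=\big(AX_{t^-}+\alpha(X_{t^-})\big)dt+\sum_{i=1}^dV_i(X_{t^-})\,dB^i_t+\sum_{j=1}^m\delta_j(X_{t^-})\,dL^j_t,\quad X_0=x,
\end{equation}
have a density, and when is this density smooth? Here $B$ is a Brownian motion, the $L^j$ are compound Poisson processes, and the state space $H$ is a separable Hilbert space. Forster, L\"utkebohmert and Teichmann \cite{FLT} studied both questions under H\"ormander conditions on the diffusion part. The result which their introduction calls the main theorem, \cite[Theorem 5]{FLT}, concerns $H=\R^M$. It states that the inverse of the Malliavin covariance matrix of $X_t$ has moments of all orders and that $X_t$ has a smooth density. Their Malliavin weights for the Greeks are built on it. We give a short proof of this result, which is Theorem \ref{smooth} below.

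The proof in \cite{FLT} conditions on the number of jumps and selects the longest interval between them. There it applies the Norris Lemma \cite{Nor} once for each order of brackets, keeping track of the length of the interval. A covering of the sphere then leads from single directions to the smallest eigenvalue. Cass \cite{Cass} extended this scheme to infinite activity; see also Takeuchi \cite{Tak} for equations with jumps. The Norris-type estimate has been simplified by Komatsu and Takeuchi \cite{KT} and by Hairer \cite{Hai}, whose version gives the shortest earlier route known to us. Kusuoka and Stroock \cite{KS} use instead a stochastic Taylor expansion and a small ball estimate for iterated integrals. In each approach the difficulty lies in a quantitative inequality for semimartingales, which has to hold outside an event of extremely small probability.

No such inequality is needed. Our proof has three steps.
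\begin{itemize}
\item Iterated It\^o integrals are almost surely linearly independent functions of time. One sees this by taking quadratic covariations.
\item By Taylor expansion and Brownian scaling, an interval of length $h$ therefore contributes at least a fixed power of $h$ to the covariance matrix, in all directions at once, with probability at least $1/2$. An interval containing a jump simply counts as a failure.
\item There are $\lfloor t/h\rfloor$ such intervals in $[0,t]$, and one success is enough.
\end{itemize}
The iteration of estimates along brackets, the covering of the sphere and the search for a long interval all disappear together with the Norris Lemma.

Each ingredient has predecessors. Expanding the covariance matrix in iterated integrals is the idea of \cite{KS}. Cutting time into short intervals and applying the Markov property is a method of L\'eandre. It is carried out for elliptic diffusions and a fixed direction in \cite[Section 4]{Lea}, where he refers to his earlier work for it. Extracting brackets by quadratic variation is the classical way to the mere existence of a density \cite{Bis}, and it is used pathwise, with anticipating coefficients, in \cite{MP,BM}. What we have not found elsewhere is that, in this combination, the qualitative argument already yields all inverse moments.

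Section 2 contains the assumptions and Section 3 the standard facts which we use. None of these facts involves a H\"ormander condition. Sections 4 and 5 contain the proof. Section 6 is a supplement on absolute continuity in Hilbert spaces. It recovers \cite[Theorem 4]{FLT} from a weak consequence of the invertibility of the first variation, on which the original proof also relies. In infinite dimension we keep this consequence as a hypothesis, for the reason given in Remark \ref{rankremark}. The Appendix contains two examples concerning the hypotheses; no proof depends on them.

\section{Setting and Assumptions}

The $d$-dimensional Brownian motion $B$ and the compound Poisson processes $L^1,\dots,L^m$ are independent and generate the filtration $(\mathcal F_t)$. The process $L^j$ has intensity $\lambda_j$ and a jump distribution $\mu_j$ with moments of all orders. We put $\lambda=\sum_j\lambda_j$ and $B^0_s=s$. The derivative of a vector field $V$ is written $\Tan V$. We call $V$ \emph{$C^\infty$-bounded} if it is smooth and each derivative of order at least one is bounded; $V$ itself may grow linearly. The letter $c$ denotes constants which may change from line to line.

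\begin{assumption}\label{analytic}
The operator $A$ generates a strongly continuous group, and $\alpha$, $V_1,\dots,V_d$, $\delta_1,\dots,\delta_m$ are $C^\infty$-bounded on $\dom(A^k)$, with its graph norm, for every $k\ge0$.
\end{assumption}

For $H=\R^M$ this only says that $A$ is a matrix and that the fields are $C^\infty$-bounded. Let $V_0(y)=Ay+\alpha(y)-\frac12\sum_{i=1}^d\Tan V_i(y)V_i(y)$ be the Stratonovich drift, let $[U,V]=\Tan V\cdot U-\Tan U\cdot V$, and put
\[
\cL_kV=[V_k,V]\quad(1\le k\le d),\qquad \cL_0V=[V_0,V]+\frac12\sum_{k=1}^d[V_k,[V_k,V]].
\]
For a word $w=w_1\cdots w_r$ of length $|w|=r\ge0$ in the letters $0,\dots,d$, we write $V^w=\cL_{w_1}\cdots\cL_{w_r}V$. The next two assumptions concern $H=\R^M$.

\begin{assumption}\label{hoermander}
There are $n\ge0$ and $\kappa>0$ such that
\[
\sum_{i=1}^d\sum_{|w|\le n}\langle V_i^w(y),\xi\rangle^2\ge\kappa^2|\xi|^2\qquad\text{for all }y,\xi\in\R^M.
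\]
\end{assumption}

This is the uniform H\"ormander condition (7.1) of \cite{FLT}.

\begin{assumption}\label{linkage}
For $z\in\supp\mu_j$ the linkage operator $\id+z\delta_j$ has an invertible derivative at every point, and
\[
\theta_j(z)=\sup_y\big|(\id+z\Tan\delta_j(y))^{-1}\big|
\]
has moments of all orders under $\mu_j$.
\end{assumption}

\begin{remark}
In \cite{FLT} the inverse linkage operators are assumed $C^\infty$-bounded for $z\in\supp\mu_j$, and the proof of Theorem 5 there integrates these bounds against $\mu_j$. Assumption \ref{linkage} states what this step requires. It holds in particular if the bounds are uniform in $z$. With no control at all on their dependence on $z$ the theorem would be false, see Example \ref{exlinkage}.
\end{remark}

\section{First Variation Processes and the Covariance Matrix}

Let $H=\R^M$, let Assumptions \ref{analytic} and \ref{linkage} hold, and fix $t>0$. We write $J_s=\partial X_s/\partial x$ for the first variation, $K_s=J_s^{-1}$ for its inverse, and $\Lambda(C)$ for the smallest eigenvalue of a symmetric matrix $C$. Malliavin derivatives are taken with respect to $B$, for a fixed path of $L$. We use four standard facts.

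\begin{itemize}
\item[(a)] The variable $\Gamma=\sup_{s\le t}(|X_s|+|J_s|+|K_s|)$ has moments of all orders.
\item[(b)] We have $D^i_sX_t=J_tK_sV_i(X_s)$ for almost all $s\le t$. Thus the covariance matrix of $X_t$ is $\gamma_t=J_tC_tJ_t^*$, where the reduced covariance matrix is given by
\[
\langle C_t\xi,\xi\rangle=\sum_{i=1}^d\int_0^t\langle K_sV_i(X_s),\xi\rangle^2ds.
\]
\item[(c)] If $\Lambda(\gamma_t)^{-1}$ has moments of all orders, then $X_t$ has a smooth density.
\item[(d)] If $Y$ solves \eqref{sde} without the jump term and $K$ is its inverse first variation, then It\^o's formula gives, for every smooth vector field $V$,
\begin{equation}\label{ito}
K_sV(Y_s)=V(Y_0)+\sum_{k=0}^d\int_0^sK_u(\cL_kV)(Y_u)\,dB^k_u.
\end{equation}
\end{itemize}

For diffusions these facts are in \cite[Sections 2.1--2.3]{Nua}. We recall why (a)--(c) persist with jumps. Given $L$, the process is a diffusion between the jump times, and a jump of $L^j$ of size $z$ applies the map $\id+z\delta_j$. So (b) follows from the chain rule. Let $\Pi$ be the product of the factors $2+|z|+\theta_j(z)$ over all jumps up to time $t$. Use the Burkholder and Gronwall inequalities between jumps and the chain rule at jumps. This bounds each conditional $L^p$-norm of $\Gamma$ and, by induction on the order, each conditional Sobolev norm of $X_t$, by $c\,\Pi^c$. Since
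\[
E(\Pi^p)=\exp\Big(t\sum_j\lambda_j\int\big((2+|z|+\theta_j(z))^p-1\big)\mu_j(dz)\Big)<\infty,
\]
we obtain (a). For a test function $f$ and a multi-index $\nu$, integration by parts \cite[Proposition 2.1.4]{Nua} bounds $|E(\partial^\nu f(X_t)\mid L)|$ by $\|f\|_\infty$ times a polynomial in these Sobolev norms and in conditional $L^p$-norms of $(\det\gamma_t)^{-1}$. Taking expectations gives $|E(\partial^\nu f(X_t))|\le c_\nu\|f\|_\infty$ for all $\nu$, hence (c).

\section{Linear Independence of Iterated Integrals}

This section concerns Brownian motion alone. Define the iterated It\^o integrals and a norm on functions of time by
\[
I_\emptyset=1,\qquad I_{wk}(s)=\int_0^sI_w(u)\,dB^k_u\quad(0\le k\le d),\qquad \|f\|_h^2=\frac1h\int_0^h|f(s)|^2ds.
\]

\begin{lemma}\label{independence}
Fix $n\ge0$. For $0<h\le1$ there is a random variable $g_h>0$, whose law does not depend on $h$, such that almost surely, for all real coefficients $c_w$,
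\[
\Big\|\sum_{|w|\le2n}c_wI_w\Big\|_h\ge g_h\,h^n\Big(\sum_{|w|\le n}c_w^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $1\le k\le d$, the quadratic covariation of $I_w$ with $B^k$ is $\int_0^\cdot I_v\,du$ if $w=vk$, and it is zero if $w$ does not end in $k$. It is the limit, uniformly in probability, of sums of products of increments. Choose partitions of $[0,1]$ along which these finitely many limits, $|w|\le2n$, hold almost surely, and fix a path on which they hold.

We show by induction on $r\le2n$ that the functions $I_w$, $|w|\le r$, are linearly independent on $[0,1]$. This is clear for $r=0$. Suppose that $\sum_{|w|\le r}c_wI_w=0$. Evaluation at time $0$ gives $c_\emptyset=0$. The approximating sums are linear in the function, so we may take the covariation with $B^k$ and find
\[
\int_0^\cdot\sum_{|v|<r}c_{vk}I_v\,du=0\qquad(1\le k\le d).
\]
Differentiation and the induction hypothesis give $c_{vk}=0$. What remains of the relation is the same identity for $k=0$, so $c_{v0}=0$ as well.

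Let $\sigma(w)\le|w|$ count each letter $0$ of $w$ as $1$ and each other letter as $1/2$. The functions $s\mapsto h^{-\sigma(w)}I_w(hs)$ are the iterated integrals of the Brownian motion $h^{-1/2}B_{hs}$. Hence
\[
g_h=\min\Big\{\Big\|\sum_{|w|\le2n}b_wh^{-\sigma(w)}I_w\Big\|_h:\ \sum_{|w|\le 2n} b_w^2=1\Big\}
\]
has the law of $g_1$, and it is positive by compactness of the sphere. Now take $b_w$ proportional to $h^{\sigma(w)}c_w$, and note that $h^{\sigma(w)}\ge h^n$ for $|w|\le n$.
\end{proof}

\section{Smooth densities on $\R^M$}

In this section $H=\R^M$ and Assumptions \ref{analytic}--\ref{linkage} hold. We write $P_y$ when the process starts at $y$.

\begin{proposition}\label{half}
There are $a>0$, $h_0\in(0,1]$ and $\beta\in(0,\frac12]$ such that
\[
P_y\big(\Lambda(C_h)<a^2h^{2n+1}\big)\le\tfrac12\qquad\text{whenever }0<h\le h_0\text{ and }|y|\le h^{-\beta}.
\]
\end{proposition}

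\begin{proof}
Let $Y$ and $K$ be as in (d), with $Y_0=y$. Applying \eqref{ito} $2n+1$ times gives
\[
K_sV_i(Y_s)=\sum_{|w|\le2n}I_w(s)V_i^w(y)+\rho_i(s),
\]
where $\rho_i$ is a sum of $(2n+1)$-fold iterated integrals of the processes $KV_i^w(Y)$, $|w|=2n+1$. The fields $V_i^w$ grow at most polynomially, and $K$ solves a linear equation with bounded coefficients. So on $[0,1]$ these processes have second moments at most $c(1+|y|)^q$, for some $q\ge1$. Each integration contributes a factor $s$ to the second moment. Therefore $R^2=\sum_i\|\rho_i\|_h^2$ satisfies
\[
E(R^2)\le c(1+|y|)^qh^{2n+1}.
\]
If there is no jump in $[0,h]$, then $X=Y$ on this interval. In that case the triangle inequality, Lemma \ref{independence} and Assumption \ref{hoermander} give, for all unit vectors $\xi$ at once,
\[
h^{-1/2}\langle C_h\xi,\xi\rangle^{1/2}=\Big(\sum_{i=1}^d\big\|\langle KV_i(Y),\xi\rangle\big\|_h^2\Big)^{1/2}\ge\kappa g_hh^n-R.
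\]
Choose $a>0$, independent of $h$, with $P(\kappa g_h<2a)\le\frac14$. Then $\Lambda(C_h)\ge a^2h^{2n+1}$ unless $\kappa g_h<2a$, or $R>ah^n$, or a jump occurs. These events have total probability at most
\[
\tfrac14+ca^{-2}(1+|y|)^qh+\lambda h.
\]
With $\beta=1/(2q)$ and $|y|\le h^{-\beta}$ this is $\frac14+O(h^{1/2})$.
\end{proof}

\begin{theorem}\label{smooth}
Let $H=\R^M$ and let Assumptions \ref{analytic}--\ref{linkage} hold. For every $x\in\R^M$ and $t>0$, the covariance matrix $\gamma_t$ is almost surely invertible, its inverse is $p$-integrable for all $p\ge1$, and $X_t$ has a smooth density with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
Let $0<h\le\min(h_0,t)$. For $0\le r<\lfloor t/h\rfloor$, the matrix
\[
C^{(r)}=J_{rh}\big(C_{(r+1)h}-C_{rh}\big)J_{rh}^*
\]
is the reduced covariance matrix, after time $h$, of the equation restarted from $X_{rh}$ at time $rh$. The event
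\[
F_r=\big\{|X_{rh}|\le h^{-\beta},\ \Lambda(C^{(r)})<a^2h^{2n+1}\big\}
\]
belongs to $\mathcal F_{(r+1)h}$. By the Markov property and Proposition \ref{half}, $P(F_r\mid\mathcal F_{rh})\le\frac12$. Hence all the $F_r$ occur with probability at most $2^{-\lfloor t/h\rfloor}$.

Suppose that $\Gamma\le h^{-\beta}$ and that some $F_r$ does not occur. Then $\Lambda(C^{(r)})\ge a^2h^{2n+1}$. With $G=J_tK_{rh}$ we have $\gamma_t\ge GC^{(r)}G^*$ and $|G^{-1}|\le\Gamma^2$, so
\[
\Lambda(\gamma_t)\ge\Gamma^{-4}a^2h^{2n+1}\ge a^2h^{2n+3}.
\]
We have shown that
\begin{equation}\label{tail}
P\big(\Lambda(\gamma_t)<a^2h^{2n+3}\big)\le2^{-\lfloor t/h\rfloor}+P(\Gamma>h^{-\beta}).
\end{equation}
By (a), the right side is $O(h^p)$ for every $p$ as $h\to0$. So $\Lambda(\gamma_t)$ is almost surely positive and has negative moments of all orders, and (c) gives the smooth density.
\end{proof}

\begin{remark}
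By (a), the matrix $C_t^{-1}=J_t^*\gamma_t^{-1}J_t$, which enters the Malliavin weights of \cite[Section 8]{FLT}, has moments of all orders too. Moreover, for fixed $x$ the right side of \eqref{tail} is $O(h^p)$ uniformly in $\sqrt h\le t\le1$. The polynomial dependence on time, which is an input in \cite{FLT}, is thus a by-product here.
\end{remark}

\section{Absolute continuity of projections in Hilbert spaces}

Now $H$ is a separable Hilbert space with orthonormal basis $(e_r)$, and we assume only Assumption \ref{analytic}. Fix a path of $L$. For an $\mathcal F_s$-measurable $v\in L^2(\Omega;H)$, let $J_{s,t}v$ be the value at time $t$ of the mild solution of \eqref{sde} linearized along $X$ and started from $v$ at time $s$. The standard existence and uniqueness theory \cite[Chapter 7]{DZ} gives
\begin{equation}\label{flow}
E|J_{s,t}v|^2\le c\,E|v|^2,\qquad J_{s,t}(\varphi\,J_{0,s}e)=\varphi\,J_{0,t}e,
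\end{equation}
for $e\in H$ and $\mathcal F_s$-measurable scalars $\varphi$ with all moments. Moreover, $X_t$ belongs to $\mathbb D^{1,2}(H)$, and $D^i_sX_t=J_{s,t}V_i(X_s)$ for almost all $s\le t$. For diffusions see \cite[Section 3]{FT}; at the finitely many jumps one applies the chain rule.

\begin{theorem}\label{ac}
Let Assumption \ref{analytic} hold and let $x\in\dom(A^\infty)=\bigcap_k\dom(A^k)$. Suppose that $V_1,\dots,V_d$ and their iterated brackets with $V_0,\dots,V_d$ span a dense subspace of $H$ at $x$. Let $\bl:H\to\R^M$ be bounded and linear, let $t>0$, and suppose that
\begin{equation}\label{rank}
\text{the vectors }\bl J_{0,t}e_r,\ r\ge1,\text{ span }\R^M\text{ almost surely.}
\end{equation}
Then the law of $\bl(X_t)$ is absolutely continuous.
\end{theorem}

\begin{proof}
By Fubini's theorem we may fix a path of $L$, with first jump time $\tau>0$. Before $\tau$ the process $X$ equals the diffusion $Y$. For $e\in\dom(A^\infty)$, both $Y_s$ and $J_{0,s}e$, $s<\tau$, are mild solutions with all moments in every $\dom(A^k)$, hence strong solutions in every $\dom(A^k)$. Each iterated bracket $V$ is a smooth map $\dom(A^{k+r})\to\dom(A^k)$, for some $r$ and all $k$, and it grows at most polynomially together with its derivatives. This justifies It\^o's formula below.

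We first rewrite the Taylor expansion without an inverse first variation. We claim that, as $s\to0$,
\begin{equation}\label{taylor}
U^V_N(s):=V(Y_s)-\sum_{|w|<N}I_w(s)J_{0,s}V^w(x)\quad\text{satisfies}\quad E|U_N^V(s)|^2=O(s^N).
\end{equation}
Write $b_k=\Tan V_k$ for $k\ge1$, and evaluate all coefficients at $Y_s$. Say that $U$ is \emph{driven by} $(u_0,\dots,u_d)$ if
\[
dU=\Big((A+\Tan\alpha)U+u_0+\sum_{k=1}^db_ku_k\Big)ds+\sum_{k=1}^d(b_kU+u_k)\,dB^k.
\]
Then $J_{0,\cdot}e$ is driven by zero. By the product rule, $I_{wk}J_{0,\cdot}e$ is driven by $u_k=I_wJ_{0,\cdot}e$, the other entries being zero. Finally $V(Y)$ is driven by $u_k=(\cL_kV)(Y)$, $0\le k\le d$. Indeed, with $\partial_kV=\Tan V\cdot V_k$, its It\^o coefficients are $\partial_kV=b_kV+\cL_kV$ for $k\ge1$ and
\[
\partial_0V+\frac12\sum_{k=1}^d\partial_k\partial_kV=(A+\Tan\alpha)V+\cL_0V+\sum_{k=1}^db_k\cL_kV.
\]
Hence $U^V_{N+1}$ starts at $0$ and is driven by $(U_N^{\cL_kV})_{0\le k\le d}$. The mild form of this equation and Gronwall's inequality give
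\[
E|U^V_{N+1}(s)|^2\le c\sum_{k=0}^d\int_0^sE|U_N^{\cL_kV}(u)|^2du,
\]
and \eqref{taylor} follows by induction on $N$.

Let $F=\bl(X_t)$, with covariance matrix $\gamma$, and let $n\ge0$ be arbitrary. Applying $\bl J_{s,t}$ to \eqref{taylor} and using \eqref{flow}, we get for almost all small $s$
\[
D^i_sF=\sum_{|w|\le2n}I_w(s)\,\bl J_{0,t}V_i^w(x)+\rho_i(s),\qquad E|\rho_i(s)|^2\le cs^{2n+1}.
\]
If $\xi\in\ker\gamma$, then $\langle D_s^iF,\xi\rangle=0$ for almost all $s$. So by Lemma \ref{independence}, almost surely, every unit vector $\xi\in\ker\gamma$ satisfies
\[
|\langle\bl J_{0,t}V_i^w(x),\xi\rangle|\le g_h^{-1}h^{-n}\|\rho_i\|_h\qquad(|w|\le n).
\]
The right side does not depend on $\xi$ and tends to $0$ in probability as $h\to0$.

Let $Q$ be the orthogonal projection onto $\ker\gamma$. We have shown that the continuous linear map $e\mapsto Q\bl J_{0,t}e$ from $H$ to $L^2(\Omega;\R^M)$ vanishes at all $V_i^w(x)$. These vectors span a dense subspace, because $[V_0,\cdot\,]=\cL_0-\frac12\sum_{k\ge1}\cL_k^2$. So the map is zero, and \eqref{rank} gives $Q=0$ almost surely. A random vector in $\mathbb D^{1,2}$ with an almost surely invertible covariance matrix has a density \cite[Theorem 2.1.2]{Nua}.
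\end{proof}

\begin{remark}\label{rankremark}
Let $\bl$ be onto and let the linkage operators be diffeomorphisms, as in \cite[Theorem 4]{FLT}. Then \eqref{rank} holds as soon as $J_{0,t}$ is almost surely a bounded invertible operator. This is so in finite dimension. It is also so in any dimension if $V_1,\dots,V_d$ are constant, as in the interest rate model of \cite[Section 6]{FLT}. In that case the linearized equation between jumps is pathwise a bounded perturbation of a group, and it can be solved backwards.

The proof in \cite{FLT} uses such invertibility in general, following \cite[Proposition 2]{BT}. With that input Theorem \ref{ac} gives their Theorem 4 as stated. However, Example \ref{exunbounded} shows that $J_{0,t}$ need not be a bounded operator pathwise. We therefore keep \eqref{rank} as a hypothesis. We do not know whether it can be dropped for general multiplicative noise in infinite dimension. Theorem \ref{smooth} is not affected.
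\end{remark}

\section{Appendix}

\begin{example}\label{exlinkage}
In Theorem \ref{smooth} it is not enough that each linkage operator separately has a $C^\infty$-bounded inverse. On $\R^2$ consider $dX=dB+\delta(X_-)\,dL$ with $X_0=0$, intensity $1$ and $\mu(\{z\})=2^{-z}$ for $z=1,2,\dots$, where
\[
\delta(u,v)=(v+2\cos u,\,-\psi(u)),\qquad\psi'(u)=\sin^2u+e^{-2/\sin^2u}.
\]
The derivative $G$ of $\id+z\delta$ has determinant
\[
\Delta_z(u)=(1-z\sin u)^2+z^2e^{-2/\sin^2u},
\]
which is smooth, periodic and positive. If $(\bar u,\bar v)$ is the image of $(u,v)$, then $\bar u-z\bar v$ is a function of $u$ alone with derivative $\Delta_z$, and $v=\bar v+z\psi(u)$. So $\id+z\delta$ has a $C^\infty$-bounded inverse for every $z$.

Let $\epsilon=e^{-z^2}$. With probability at least $c2^{-z}\epsilon^3$ there is exactly one jump in $[0,1]$, it has size $z$, it occurs at a time $\tau\ge1-\epsilon^2$, and $|B^1_\tau-\arcsin(1/z)|\le\epsilon$. On this event $\gamma_1=\tau GG^*+(1-\tau)\id$ with $|G|\ge1$ and $\det G\le cz^2\epsilon^2$, so $\Lambda(\gamma_1)\le c\epsilon^2$. Thus $E(\Lambda(\gamma_1)^{-2})\ge c2^{-z}e^{z^2}$ for every $z$, and this moment is infinite.
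\end{example}

\begin{example}\label{exunbounded}
Let $H=\ell^2(\mathbb N;\mathbb C)\oplus\ell^2(\mathbb N;\mathbb C)$, regarded as a real Hilbert space. Take $d=1$, $\alpha=0$, $\delta_j=0$ and
\[
A(u,v)=\big((2\pi\mathrm{i}\,r\,u_r)_{r\ge1},\,0\big),\qquad V_1(u,v)=(0,u).
\]
Assumption \ref{analytic} holds. If $f_r$ is the $r$-th unit sequence, then
\[
J_{0,1}(f_r,0)=(f_r,\zeta_rf_r),\qquad\zeta_r=\int_0^1e^{2\pi\mathrm{i}rs}dB_s.
\]
The $\zeta_r$ are independent standard complex Gaussian variables, so $\sup_r|\zeta_r|=\infty$ almost surely. Hence $J_{0,1}$ has no version with values in the bounded operators on $H$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} Y.~Bakhtin and J.~C.~Mattingly, \emph{Malliavin calculus for infinite-dimensional systems with additive noise}, J. Funct. Anal. \textbf{249} (2007), 307--353.

\bibitem{BT} F.~Baudoin and J.~Teichmann, \emph{Hypoellipticity in infinite dimensions and an application in interest rate theory}, Ann. Appl. Probab. \textbf{15} (2005), 1765--1777.

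\bibitem{Bis} J.-M.~Bismut, \emph{Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 469--505.

\bibitem{Cass} T.~Cass, \emph{Smooth densities for stochastic differential equations with jumps}, arXiv:math/0702364.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{FLT} B.~Forster, E.~L\"utkebohmert and J.~Teichmann, \emph{Absolutely continuous laws of jump-diffusions in finite and infinite dimensions with applications to mathematical finance}, arXiv:math/0509016. Numbering refers to the arXiv version.

\bibitem{FT} M.~Fuhrman and G.~Tessitore, \emph{Nonlinear Kolmogorov equations in infinite dimensional spaces: the backward stochastic differential equations approach and applications to optimal control}, Ann. Probab. \textbf{30} (2002), 1397--1465.

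\bibitem{Hai} M.~Hairer, \emph{On Malliavin's proof of H\"ormander's theorem}, Bull. Sci. Math. \textbf{135} (2011), 650--666.

\bibitem{KT} T.~Komatsu and A.~Takeuchi, \emph{Simplified probabilistic approach to the H\"ormander theorem}, Osaka J. Math. \textbf{38} (2001), 681--691.

\bibitem{KS} S.~Kusuoka and D.~Stroock, \emph{Applications of the Malliavin calculus, Part II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{32} (1985), 1--76.

\bibitem{Lea} R.~L\'eandre, \emph{Malliavin calculus of Bismut type without probability}, Proc. Indian Acad. Sci. Math. Sci. \textbf{116} (2006), 507--518; arXiv:0707.2143.

\bibitem{MP} J.~C.~Mattingly and \'E.~Pardoux, \emph{Malliavin calculus for the stochastic 2D Navier--Stokes equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1742--1790.

\bibitem{Nor} J.~Norris, \emph{Simplified Malliavin calculus}, S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

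\bibitem{Nua} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

\bibitem{Tak} A.~Takeuchi, \emph{The Malliavin calculus for SDE with jumps and the partially hypoelliptic problem}, Osaka J. Math. \textbf{39} (2002), 523--559.

\end{thebibliography}
\end{document}
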